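\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{rem}{Remark}
\newtheorem*{define}{Definition}
\newtheorem*{assumptions}{Assumptions}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Xx}{{\mathcal X}}
\newcommand{\one}{{\bf 1}}
\newcommand{\nul}{{\bf 0}}
\newcommand{\wh}{\widehat}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
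\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the Sadel--Vir\'ag central limit theorem\\
for products of random matrices, and of GOE statistics on long boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sadel and Vir\'ag found an SDE limit for a Schur complement of a long product of weakly perturbed copies of a matrix whose eigenvalues have different moduli. We give a short proof. The entries of a Schur complement are ratios of minors, and the relevant minors obey a linear recursion without growing directions. A second moment estimate then shows that the Schur complement of the product is close to the product of the Schur complements of the factors. Uniformly integrable squares suffice in place of $6+\epsilon$ moments. We also derive their GOE limit for the Anderson model on long boxes directly from degenerate perturbation theory.
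\end{abstract}

\tableofcontents

\section{Introduction and results}

We are concerned with products $\Tt_{\lambda,n}\cdots\Tt_{\lambda,1}$ of about $\lambda^{-2}$ complex $d\times d$ matrices
\begin{equation}\label{eq-model}
\Tt_{\lambda,n}=\Tt_0+\lambda\Vv_{\lambda,n}+\lambda^2\Ww_\lambda
\end{equation}
in the limit $\lambda\to0$. The matrices $\Tt_0$ and $\Ww_\lambda$ are deterministic, and for each $\lambda$ the $\Vv_{\lambda,n}$ are i.i.d.\ and centered.

For $\Tt_0=\one$ the product approximates the solution of a linear stochastic differential equation (SDE); see for instance \cite{Be}. For unitary $\Tt_0$ the same is true once the rotation $\Tt_0^n$ is divided out. Valk\'o and Vir\'ag \cite{VV} and Bachmann and De Roeck \cite{BD} proved this for transfer matrices of random Schr\"odinger operators on strips. At many energies, however, these transfer matrices have eigenvalues off the unit circle, and the noise feeds the exponentially growing directions into all the others.

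Sadel and Vir\'ag \cite{SV} showed that an SDE limit survives in the Schur complement with respect to the growing directions. This settled a conjecture from \cite{Sa}, and it allowed them to extend the GOE limit of \cite{VV} to almost every energy. Their proof, the only one we know of, follows the Schur complement together with the solution of a random Riccati recursion. It expands this nonlinear Markov chain, bounds the remainders with the help of cutoffs and stopping times, and applies a diffusion approximation theorem adapted to chains with auxiliary coordinates. This suggests the following.

\begin{question}
Can the growing directions be removed by linear algebra, before any estimate is made?
\end{question}

They can. Suppose that there are $p$ growing directions. Each entry of the Schur complement is a minor of order $p+1$ divided by a minor of order $p$, and matrices of minors are multiplicative. Divide these matrices, factor by factor, by the determinant of the growing block. Then the unperturbed factor has no eigenvalue outside the unit disc, and the block that belongs to the unit circle consists of a $1$ and the one-step Schur complement. What remains is a linear problem with only neutral and decaying directions, and Gronwall's inequality solves it.

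The tools are classical. Exterior powers are the usual means of reaching the lower Lyapunov exponents \cite{BL}, also at weak disorder \cite{DMP}. Replacing a Riccati equation by a linear equation for minors is the compound matrix method of numerical analysis \cite{NR}. The limit theorem and the choice of the Schur complement are due to \cite{SV}. Our contribution is the reduction just described.

\subsection{The SDE limit}

As in \cite{SV}, let
\[
\Tt_0=\diag(\Gamma_0,\,U,\,\Gamma_2^{-1})
\]
with blocks of sizes $d_0,d_1,d_2$, where $U$ is unitary and $\Gamma_0,\Gamma_2$ have spectral radius less than one. The sizes $d_0$ and $d_2$ may be zero. We write $M_{[ab]}$, $a,b\in\{0,1,2\}$, for the corresponding blocks of a $d\times d$ matrix $M$. We also split $M=\smat{A&B\\C&D}$ into blocks of sizes $d_0+d_1$ and $d_2$. If $D$ is invertible, we put
\[
X(M)=A-BD^{-1}C,\qquad Z(M)=BD^{-1}.
\]
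Fix a matrix $\Xx_0$ with invertible lower right block, let $X_0=X(\Xx_0)$, and define
\[
\Xx_{\lambda,n}=\diag(\one,U^{-n},\one)\,\Tt_{\lambda,n}\cdots\Tt_{\lambda,1}\Xx_0,\qquad
X_{\lambda,n}=X(\Xx_{\lambda,n}),\qquad Z_{\lambda,n}=Z(\Xx_{\lambda,n}).
\]

\begin{assumptions}
Write $\Vv=\Vv_{\lambda,1}$. The variables $\|\Vv\|^2$, $0<\lambda<\lambda_0$, are uniformly integrable. The matrix $\Ww_\lambda$ and all the moments $\EE(\Vv_{ij}\Vv_{kl})$, $\EE(\overline{\Vv}_{ij}\Vv_{kl})$ converge as $\lambda\to0$.
\end{assumptions}

Hence the following limits exist:
\begin{gather*}
W=\lim_{\lambda\to0}\Big((\Ww_\lambda)_{[11]}-\EE\big(\Vv_{[12]}\Gamma_2\Vv_{[21]}\big)\Big),\\
h(M)=\lim_{\lambda\to0}\EE\big(\Vv_{[11]}^\top M\Vv_{[11]}\big),\qquad
\wh h(M)=\lim_{\lambda\to0}\EE\big(\Vv_{[11]}^*M\Vv_{[11]}\big).
\end{gather*}
Let $du$ be the Haar probability measure on the closed group generated by $U$, and set
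\begin{equation}\label{eq-coeff}
\begin{gathered}
V=\int uWU^*u^*\,du,\qquad
g(M)=\int\bar u\,\bar U\,h(u^\top Mu)\,U^*u^*\,du,\\
\wh g(M)=\int u\,U\,\wh h(u^*Mu)\,U^*u^*\,du.
\end{gathered}
\end{equation}
Let $\Bb_t$ be a centered complex $d_1\times d_1$ matrix Brownian motion, and let $\Lambda_t$ solve the It\^o equation
\begin{equation}\label{eq-SDE}
\begin{gathered}
d\Lambda_t=V\Lambda_t\,dt+d\Bb_t\,\Lambda_t,\qquad\Lambda_0=\one,\\
\text{where}\quad\EE(\Bb_t^\top M\Bb_t)=t\,g(M),\quad\EE(\Bb_t^*M\Bb_t)=t\,\wh g(M).
\end{gathered}
\end{equation}

\begin{theo}\label{theo-SDE}
Under the above assumptions, let $0<t_0<T$. With probability tending to one as $\lambda\to0$, the matrices $X_{\lambda,n}$ and $Z_{\lambda,n}$ are defined for all $n\le T/\lambda^2$. Moreover, in law as processes in $t\in[t_0,T]$,
\[
X_{\lambda,\lfloor t/\lambda^2\rfloor}\;\Longrightarrow\;\pmat{\nul_{d_0}&\\&\Lambda_t}X_0,
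\qquad Z_{\lambda,\lfloor t/\lambda^2\rfloor}\;\Longrightarrow\;\nul.
\]
\end{theo}

\begin{rem}
\begin{enumerate}[{\rm(i)}]
\item Taking $\lambda=1/\sqrt n$ gives {\rm\cite[Theorem 1.1]{SV}}, where a uniform bound on $\EE\|\Vv\|^{6+\epsilon}$ is assumed. If the law of $\Vv$ does not depend on $\lambda$, we need only finite variance.
\item Paths carry the Skorokhod topology. Since the limits are continuous, maps that are continuous in the uniform norm preserve the convergence.
\end{enumerate}
\end{rem}

Section~\ref{sec-near} treats products of matrices close to the identity. Section~\ref{sec-linear} contains the reduction to a linear recursion and the estimate for that recursion. Section~\ref{sec-proof} combines the two. Beyond textbook facts on martingales and weak convergence, these three sections use no outside results.

\subsection{GOE statistics on long boxes}

Let $\ZZ_d$ be the adjacency matrix of the path with $d$ vertices, and fix $r>0$. The Anderson model on the $n\times d$ box acts on sequences $\psi_1,\dots,\psi_n\in\RR^d$ by
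\[
(H_{\lambda,n,d}\psi)_k=\psi_{k+1}+\psi_{k-1}+(r\ZZ_d+\lambda V_k)\psi_k,\qquad\psi_0=\psi_{n+1}=0.
\]
The $V_k$ are i.i.d.\ real diagonal matrices whose diagonal entries are centered, uncorrelated and of variance one. Let ${\rm Sine}_1$ be the bulk limit of the Gaussian Orthogonal Ensemble (GOE), normalized to intensity one.

\begin{theo}\label{theo-GOE}
For all but countably many $E\in(-2-2r,2+2r)$ there are sequences $n_k\gg d_k\to\infty$, $\lambda_k$ and $\nu_k$ such that the eigenvalue process of $\nu_k(H_{\lambda_k,n_k,d_k}-E)$ converges in law to ${\rm Sine}_1$. Here $\sigma_k=\lambda_k\sqrt{n_k}\to0$, and $\nu_k\sigma_k/(d_kn_k)$ has a finite positive limit.
\end{theo}

This is the second main result of \cite{SV}, where it is deduced from Theorem~\ref{theo-SDE} for almost every $E$ and $6+\epsilon$ moments. In Section~\ref{sec-RSO} we prove it without transfer matrices. We keep the strategy of \cite{VV,SV}: first obtain a Gaussian matrix at fixed width, and then apply a universality theorem for such matrices.

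\section{A limit theorem for products close to the identity}\label{sec-near}

In Sections~\ref{sec-near}--\ref{sec-proof} we fix $T$, put $m=\lfloor T/\lambda^2\rfloor$, and take $\lambda$ small. The norm $\|\cdot\|$ is the Hilbert--Schmidt norm, and constants $C$ do not depend on $\lambda$ or on the time index. For each $\lambda$ a filtration $(\Ff_k)$ is given; later it will be the one generated by the $\Tt_{\lambda,k}$. We mostly suppress the index $\lambda$.

\begin{define}
A sequence of random matrices $\xi_k$ is {\bf small} if $\xi_k$ is $\Ff_k$-measurable and independent of $\Ff_{k-1}$, and $\|\EE\xi_k\|+\EE\|\xi_k\|^2\le C\lambda^2$.
\end{define}

Let $(\xi_k)$ be small and $(y_k)$ adapted and square integrable. Then for $n\le m$,
\begin{equation}\label{eq-Doob}
\EE\max_{l\le n}\Big\|\sum_{k=1}^l\xi_ky_{k-1}\Big\|^2\le C\lambda^2\sum_{k<n}\EE\|y_k\|^2.
\end{equation}
To see this, apply Doob's inequality to the martingale $\sum(\xi_k-\EE\xi_k)y_{k-1}$ and the Cauchy--Schwarz inequality to $\sum(\EE\xi_k)y_{k-1}$, using $n\lambda^2\le T$.

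\begin{lemma}\label{lem-Gronwall}
Let $(\xi_k)$, $(\eta_k)$ be small, $(y_k)$ adapted and square integrable, and let $0\le b(k)\le k$ be deterministic integers. If $e_0$ is deterministic and
\[
e_k=e_{k-1}+\xi_ke_{b(k-1)}+\eta_ky_{k-1},
\]
then $\EE\max_{k\le m}\|e_k\|^2\le C\|e_0\|^2+C\lambda^2\sum_{k<m}\EE\|y_k\|^2$.
\end{lemma}

\begin{proof}
By \eqref{eq-Doob}, the numbers $u_n=\EE\max_{k\le n}\|e_k\|^2$ satisfy
\[
u_n\le3\|e_0\|^2+C\lambda^2\sum_{k<m}\EE\|y_k\|^2+C\lambda^2\sum_{k<n}u_k.
\]
Now apply the discrete Gronwall inequality.
\end{proof}

The next statement is standard, and follows for example from \cite{KP}. We include a proof because the lemma makes it short.

\begin{prop}\label{prop-near}
Let $(\xi_k)$ be a small sequence of square matrices with $\sum_{k\le m}\EE\|\xi_k\|^3\to0$. Suppose that for all $t\le T$ and all $M$, with sums over $k\le t/\lambda^2$,
\[
\sum\EE\xi_k\to tV,\qquad\sum\EE(\xi_k^\top M\xi_k)\to t\,g(M),\qquad\sum\EE(\xi_k^*M\xi_k)\to t\,\wh g(M).
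\]
Then $P_n=(\one+\xi_n)\cdots(\one+\xi_1)$ satisfies $P_{\lfloor t/\lambda^2\rfloor}\Rightarrow\Lambda_t$ on $[0,T]$, with $\Lambda$ as in \eqref{eq-SDE}.
\end{prop}

\begin{proof}
Put $L^\lambda_t=\sum_{k\le t/\lambda^2}\xi_k$. Its mean converges to $tV$, uniformly since $\|\EE\xi_k\|\le C\lambda^2$. The two quadratic expressions determine all covariances of real and imaginary parts, and centering changes them by $O(m\lambda^4)\to0$. The third moment bound gives Lindeberg's condition. So by the invariance principle for independent arrays \cite[Theorem 7.1.4]{EK}, $L^\lambda$ converges in law to $L_t=tV+\Bb_t$.

For a mesh $\tau>0$ and a path $f$, define the Euler approximation $\Ee_\tau f$ by $\Ee_\tau f(0)=\one$ and
\[
\Ee_\tau f(t)=\big(\one+f_t-f_{j\tau}\big)\,\Ee_\tau f(j\tau),\qquad j\tau\le t\le(j+1)\tau.
\]
The map $\Ee_\tau$ is continuous in the uniform norm, so $\Ee_\tau L^\lambda\Rightarrow\Ee_\tau L$.

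Let $b(k)$ be the largest of the integers $\lfloor j\tau/\lambda^2\rfloor$ that does not exceed $k$. Then $\Ee_\tau L^\lambda(t)=F_{\lfloor t/\lambda^2\rfloor}$, where $F_0=\one$ and $F_k=F_{k-1}+\xi_kF_{b(k-1)}$. The error $e_k=P_k-F_k$ obeys
\[
e_k=e_{k-1}+\xi_ke_{b(k-1)}+\xi_k\big(P_{k-1}-P_{b(k-1)}\big),\qquad e_0=\nul.
\]
Lemma~\ref{lem-Gronwall} gives $\EE\|P_k\|^2\le C$, and then \eqref{eq-Doob} gives $\EE\|P_k-P_{b(k)}\|^2\le C\lambda^2(k-b(k))\le C\tau$. A second use of the lemma yields $\EE\max_{k\le m}\|e_k\|^2\le C\tau$, with $C$ independent of $\tau$ and $\lambda$.

The same computation with It\^o integrals in place of sums is the usual bound for the Euler scheme, $\EE\sup_{t\le T}\|\Lambda_t-\Ee_\tau L(t)\|^2\le C\tau$. Let $\lambda\to0$ and then $\tau\to0$ (cf.\ \cite[Theorem 3.2]{Bi}).
\end{proof}

\section{A linear evolution and its estimate}\label{sec-linear}

We first show that, when nothing grows, the decaying directions can be deleted from each factor.

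\begin{prop}\label{prop-delete}
Let $M_k=\diag(\Gamma,\wh U)+\Theta_k$, where $\Gamma$ has spectral radius less than one, $\wh U$ is unitary, $(\Theta_k)$ is small, and $\theta=\max_{k\le m}\|\Theta_k\|\to0$ in probability. Let $Q_k$ be the lower right block of $M_k$, and let $y_n,z_n$ be the upper and lower block rows of $M_n\cdots M_1$. Then for every $t_0>0$, in probability,
\[
\max_{n\le m}\big\|z_n-\pmat{\nul&Q_n\cdots Q_1}\big\|\to0,\qquad
\max_{\lfloor t_0/\lambda^2\rfloor\le n\le m}\|y_n\|\to0.
\]
\end{prop}

\begin{proof}
After a change of basis in the first block, $\Gamma$ has operator norm $\rho<1$. Let $x_n=M_n\cdots M_1$. Expanding the squares, and using that $\Theta_n$ is independent of $x_{n-1}$, we get
\[
\EE\|x_n\|^2\le(1+C\lambda^2)\,\EE\|x_{n-1}\|^2,\qquad
\EE\|y_n\|^2\le\rho^2\,\EE\|y_{n-1}\|^2+C\lambda^2\,\EE\|x_{n-1}\|^2.
\]
The first inequality gives $\EE\|x_n\|^2\le C$ for $n\le m$. Summing the second then gives
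\begin{equation}\label{eq-ysum}
\sum_{n\le m}\EE\|y_n\|^2\le C.
\end{equation}

Let $\Theta_n'$ be the lower left block of $\Theta_n$, so that $z_n=Q_nz_{n-1}+\Theta_n'y_{n-1}$. The sequences $\xi_n=\wh U^{-n}(Q_n-\wh U)\wh U^{n-1}$ and $\eta_n=\wh U^{-n}\Theta_n'$ are small. Both $\wh U^{-n}z_n$ and $\wh U^{-n}(z_n-Q_n\cdots Q_1z_0)$ solve
\[
e_n=e_{n-1}+\xi_ne_{n-1}+\eta_ny_{n-1},
\]
the second one with $e_0=\nul$. So Lemma~\ref{lem-Gronwall} and \eqref{eq-ysum} give
\[
\EE\max_{n\le m}\|z_n\|^2\le C,\qquad\EE\max_{n\le m}\|z_n-Q_n\cdots Q_1z_0\|^2\le C\lambda^2.
\]
As $z_0=\pmat{\nul&\one}$, this proves the first claim.

Finally, $\|y_n\|\le(\rho+\theta)\|y_{n-1}\|+\theta\|z_{n-1}\|$. Fix $\rho'\in(\rho,1)$. On the event $\rho+\theta\le\rho'$ we obtain
\[
\|y_n\|\le(\rho')^n\|y_0\|+\frac{\theta}{1-\rho'}\max_{k\le m}\|z_k\|,
\]
which proves the second claim.
\end{proof}

Now we bring the general case into this form. Let $I_0,I_1,J$ be the three consecutive blocks of $\{1,\dots,d\}$, and put $p=|J|=d_2$. Let
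\[
\wedge M=\wedge^pM\oplus\wedge^{p+1}M
\]
be the matrix of minors of $M$ of orders $p$ and $p+1$. Its rows and columns are indexed by subsets of $\{1,\dots,d\}$ of these two sizes, and an empty determinant is $1$. The Cauchy--Binet formula says that $\wedge(MM')=(\wedge M)(\wedge M')$. If $D=M_{[22]}$ is invertible, we set
\[
\Phi(M)=\frac{\wedge M}{\det D},\qquad S(M)=M_{[11]}-M_{[12]}D^{-1}M_{[21]}.
\]
Thus $S(M)$ is the lower right $d_1\times d_1$ block of $X(M)$. We call the index sets $J$ and $J\cup\{i\}$, $i\in I_1$, {\bf neutral}.

\begin{lemma}\label{lem-minors}
\begin{enumerate}[{\rm(i)}]
\item For $i,j\notin J$ and $l\in J$,
\[
\Phi(M)_{J,J}=1,\qquad\Phi(M)_{J\cup\{i\},\,J\cup\{j\}}=X(M)_{ij},\qquad
\Phi(M)_{(J\setminus\{l\})\cup\{i\},\,J}=\pm Z(M)_{il}.
\]
In particular, the neutral rows and columns of $\Phi(M)$ form the block $\diag(1,S(M))$.
\item With the neutral sets listed last, $\Phi(\Tt_0)=\diag(\Gamma,1,U)$ for a matrix $\Gamma$ of spectral radius less than one.
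\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first identity is the normalization. The second is Schur's determinant formula for $D$ bordered by row $i$ and column $j$ of $M$. The third is Cramer's rule for $ZD=B$.

(ii) Sort the index sets by the sizes $s_0,s_1,s_2$ of their intersections with $I_0,I_1,J$. Since $\Tt_0$ is block diagonal, $\Phi(\Tt_0)$ is the direct sum of the matrices
\[
\det\Gamma_2\cdot\big(\wedge^{s_0}\Gamma_0\big)\otimes\big(\wedge^{s_1}U\big)\otimes\big(\wedge^{s_2}\Gamma_2^{-1}\big).
\]
Each eigenvalue of such a summand is a product of $s_0$ eigenvalues of $\Gamma_0$, of $s_1$ eigenvalues of $U$, and of $p-s_2$ eigenvalues of $\Gamma_2$. Its modulus is less than one unless $s_0=0$ and $s_2=p$. These are exactly the neutral sets, and there (i) gives $\diag(1,U)$.
\end{proof}

\section{Proof of Theorem~\ref{theo-SDE}}\label{sec-proof}

\noindent{\bf Truncation.}
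Put $\Delta_k=\Tt_k-\Tt_0$. The variables $\lambda^{-2}\|\Delta_1\|^2$ are uniformly integrable and $\Delta_1\to\nul$ in probability, so
\begin{equation}\label{eq-ui}
\EE\big(\|\Delta_1\|^2\min(\|\Delta_1\|,1)\big)=o(\lambda^2).
\end{equation}
Fix $\kappa\in(0,1)$ such that $M_{[22]}$ is invertible on the ball $\|M-\Tt_0\|\le\kappa$. Replace $\Delta_k$ by $\nul$ whenever $\|\Delta_k\|>\kappa$. By \eqref{eq-ui} this event has probability $o(\lambda^2)$, so with probability tending to one none of the first $m$ factors is changed. Also by \eqref{eq-ui}, the first and second moments change by $o(\lambda^2)$. We may therefore assume that
\begin{equation}\label{eq-trunc}
\|\Delta_k\|\le\kappa,\qquad\EE\Delta_k=\lambda^2\Ww_\lambda+o(\lambda^2),\qquad\EE\|\Delta_k\|^3=o(\lambda^2),
\end{equation}
and that the second moments of $\Delta_k/\lambda$ have the same limits as those of $\Vv$. In particular $(\Delta_k)$ is small, and $\EE\max_{k\le m}\|\Delta_k\|^3\le m\,\EE\|\Delta_1\|^3\to0$.

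\medskip\noindent{\bf Reduction to one-step Schur complements.}
The map $\Phi$ is smooth on the above ball, so
\[
\Phi(\Tt_k)-\Phi(\Tt_0)=\Phi'(\Tt_0)\Delta_k+O(\|\Delta_k\|^2).
\]
Hence these differences form a small sequence whose maximum over $k\le m$ tends to zero in probability. By Lemma~\ref{lem-minors}, Proposition~\ref{prop-delete} applies to $M_k=\Phi(\Tt_k)$, with $\wh U=\diag(1,U)$ and $Q_k=\diag(1,S_k)$, where $S_k=S(\Tt_k)$. It shows that
\begin{equation}\label{eq-Pi}
\Pi_n:=\Phi(\Tt_n)\cdots\Phi(\Tt_1)\Phi(\Xx_0)=\diag(\nul,\,1,\,S_n\cdots S_1)\,\Phi(\Xx_0)+o(1).
\end{equation}
Here $o(1)$ tends to zero in probability, uniformly for $\lfloor t_0/\lambda^2\rfloor\le n\le m$. In the neutral rows it does so uniformly for all $n\le m$.

By Cauchy--Binet, $\Pi_n$ is a nonzero multiple of $\wedge\Gg_n$, where $\Gg_n=\Tt_n\cdots\Tt_1\Xx_0$. By \eqref{eq-Pi}, its $(J,J)$ entry is $c_n=1+o(1)$. So with probability tending to one, the lower right block of $\Gg_n$ is invertible for all $n\le m$, and $\Pi_n=c_n\Phi(\Gg_n)$. We read off the entries of \eqref{eq-Pi} by Lemma~\ref{lem-minors}(i), and multiply from the left by the unitary matrix $\diag(\one,U^{-n})$. The result is
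\begin{equation}\label{eq-key}
c_nX_{\lambda,n}=\pmat{\nul&\\&U^{-n}S_n\cdots S_1}X_0+o(1),\qquad c_nZ_{\lambda,n}=o(1).
\end{equation}
It remains to prove that $U^{-n}S_n\cdots S_1$, at $n=\lfloor t/\lambda^2\rfloor$, converges to $\Lambda_t$.

\medskip\noindent{\bf Averaging.}
We have $U^{-n}S_n\cdots S_1=(\one+\xi_n)\cdots(\one+\xi_1)$ with $\xi_k=U^{-k}(S_k-U)U^{k-1}$, and
\[
S_k-U=(\Delta_k)_{[11]}-(\Delta_k)_{[12]}\Gamma_2(\Delta_k)_{[21]}+O(\|\Delta_k\|^3).
\]
By \eqref{eq-trunc}, $\EE\|\xi_k\|^3=o(\lambda^2)$. With $u=U^{-k}$ we also get, uniformly in $k$,
\begin{align*}
\lambda^{-2}\,\EE\xi_k&=uWU^*u^*+o(1),\\
\lambda^{-2}\,\EE(\xi_k^\top M\xi_k)&=\bar u\,\bar U\,h(u^\top Mu)\,U^*u^*+o(1),\\
\lambda^{-2}\,\EE(\xi_k^*M\xi_k)&=u\,U\,\wh h(u^*Mu)\,U^*u^*+o(1).
\end{align*}
The measures $\frac1n\sum_{k\le n}\delta_{U^{-k}}$ converge weakly to $du$, because each limit point is invariant under $U$ and hence under the closed group that $U$ generates. Thus the hypotheses of Proposition~\ref{prop-near} hold with the coefficients \eqref{eq-coeff}. Together with \eqref{eq-key}, this proves the theorem.\qed

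\section{Application to random Schr\"odinger operators}\label{sec-RSO}

We now prove Theorem~\ref{theo-GOE}. This section is independent of the previous three and has its own notation. Write $H=H_{\lambda,n,d}=H_0+\lambda V$ and $q=n+1$. The operator $H_0$ has the orthonormal eigenvectors and eigenvalues
\[
\phi_{l,j}(k,x)=\frac{2}{\sqrt{q(d+1)}}\sin\frac{\pi lk}{q}\,\sin\frac{\pi jx}{d+1},\qquad
E_{l,j}=2\cos\frac{\pi l}{q}+a_j,
\]
where $1\le l\le n$, $1\le j\le d$ and $a_j=2r\cos\frac{\pi j}{d+1}$. Call the channel $j$ elliptic if $|E-a_j|<2$, and in that case write $E-a_j=2\cos\theta_j$ with $\theta_j\in(0,\pi)$. For $|E|<2+2r$, the number $N=N(d)$ of elliptic channels is asymptotic to a positive multiple of $d$.

We exclude those $E$ for which, for some $d$, either $|E-a_j|=2$ for some $j$, or $\sum w_j\theta_j\in\pi\ZZ$ for a nonzero integer vector $w$. As in \cite[Section 5.1]{SV}, analyticity shows that this set is countable. Indeed, $\sum w_j\theta_j$ is analytic on the interval of energies where all channels with $w_j\ne0$ are elliptic. It is not constant, because exactly one term of its derivative blows up at the right endpoint.

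\subsection{Fixed width}

Let $d$ be even, with $N\ge1$. Let $M$ be the centered Gaussian real symmetric matrix, indexed by the elliptic channels, with
\begin{equation}\label{eq-cov}
\EE M_{ii}^2=\tfrac94,\qquad\EE M_{ij}^2=\EE M_{ii}M_{jj}=1+\tfrac12\,1_{\{i+j=d+1\}}\quad(i\ne j),
\end{equation}
and with all other covariances between entries on or above the diagonal equal to zero. The covariance matrix of the diagonal of $M$ is at least $\frac34\one$, so $M$ has a density.

By Dirichlet's approximation theorem there are infinitely many $q$ that admit integers $l_j$ with
\begin{equation}\label{eq-Dirichlet}
|q\theta_j/\pi-l_j|\le q^{-1/N}\qquad\text{for all elliptic }j.
\end{equation}

\begin{prop}\label{prop-fixed}
Let $q\to\infty$ subject to \eqref{eq-Dirichlet}, and put $\sigma=q^{-1/(2N)}$, $\lambda=\sigma/\sqrt q$. Then the eigenvalue process of $\frac q\sigma(H-E)$ converges in law to that of $M/\sqrt{d+1}$.
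\end{prop}

\begin{proof}
Constants may depend on $d$, $r$ and $E$. Let $P$ be the orthogonal projection onto the $N$ vectors $\phi_{l_j,j}$, and let $M_q$ be the matrix of $\sqrt q\,PVP$ in this basis.

Each entry of $M_q$ is $q^{-1/2}$ times a sum over $k$ of linear forms in $V_k$ with bounded coefficients, so Lindeberg's theorem applies. The covariance of the entries $(j_1,j_2)$ and $(j_3,j_4)$ is
\[
\frac1{d+1}\Big(\frac4q\sum_{k=1}^n\prod_{s=1}^4\sin\frac{\pi l_{j_s}k}{q}\Big)
\Big(\frac4{d+1}\sum_{x=1}^d\prod_{s=1}^4\sin\frac{\pi j_sx}{d+1}\Big).
\]
Expand the first bracket into exponentials. By the choice of $E$, only the terms whose frequencies cancel identically survive as $q\to\infty$. The limit is $\frac32$ if the four indices agree, $1$ if they form two different pairs, and $0$ otherwise. For the indices $i,i,j,j$, in any order, the second bracket equals $1+\frac12\,1_{\{i=j\}}+\frac12\,1_{\{i+j=d+1\}}$. Hence $M_q\Rightarrow M/\sqrt{d+1}$.

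By \eqref{eq-Dirichlet}, $P(H_0-E)=O(\sigma^2/q)$. The other eigenvalues satisfy $|E_{l,j}-E|\ge c|l-l_j|/q$ if $j$ is elliptic, and $|E_{l,j}-E|\ge c$ if it is not. Let $A$ equal $|H_0-E|^{-1/2}$ on the kernel of $P$ and zero on its range. Then $A^2$ has operator norm $O(q)$. Since $\phi_{l,j}^2\le C/q$, its diagonal entries satisfy $(A^2)_{yy}\le C\log q$ at every site $y$. The entries of $V$ are uncorrelated, so in the Hilbert--Schmidt norm
\[
\EE\|PVA\|^2=\sum_yP_{yy}(A^2)_{yy}\le C\log q,\qquad
\EE\|AVA\|^2=\sum_y(A^2)_{yy}^2\le Cq\log^2q.
\]
Conjugate by the invertible matrix $R=\sqrt{q/\sigma}\,P+A$, in the manner of Birman and Schwinger. For fixed $x\in\RR$,
\begin{align*}
R\Big(H-E-\frac{x\sigma}q\Big)R
={}&(M_q-x)P+\sgn(H_0-E)(\one-P)\\
&+\frac q\sigma P(H_0-E)-\frac{x\sigma}qA^2+\sqrt\sigma\,(PVA+AVP)+\lambda AVA.
\end{align*}
As $\sigma\log q\to0$, the second line tends to zero in probability in the operator norm. Almost surely, $x$ is not an eigenvalue of $M/\sqrt{d+1}$. So by Sylvester's law of inertia, with probability tending to one, the numbers of eigenvalues below $x$ of $\frac q\sigma(H-E)$ and of $M_q$ differ by a deterministic integer that does not depend on $x$. Taking differences, the eigenvalue counts in any finitely many bounded intervals converge jointly, as claimed.
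\end{proof}

\subsection{Growing width}

The term with $i+j=d+1$ in \eqref{eq-cov} does not appear in the covariances given in \cite{VV,SV}. It does not affect the limit, but it suggests using a universality theorem that allows such a perturbation.

For a real symmetric $N\times N$ matrix $Y$, let $m_Y(z)=\frac1N\Tr(Y-z)^{-1}$. Let $G$ be a GOE matrix with variances $(1+\delta_{ij})/N$, let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law, and put $t=N^{-1/6}$. We use the following two published results.

\begin{enumerate}[(a)]
\item {\it The local semicircle law} \cite{EYY}. In probability, $m_G-m_{\rm sc}\to0$ uniformly on $|\re z|\le2$, $\im z\ge N^{-1/2}$.
\item {\it Fixed energy universality} \cite[Theorem 2.2]{LSY}. Let $Y=Y_N$ be deterministic with operator norm at most $N$. Suppose that $0<c\le\im m_Y\le C$ on
\[
\Omega=\{z:\ |\re z|\le N^{-1/20},\ N^{-1/5}\le\im z\le10\}.
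\]
For $\im z>0$ let $\mu(z)$ be the unique solution of $\mu=m_Y(z+t\mu)$ with $\im\mu>0$, and put $\varrho=\frac1\pi\lim_{\eta\downarrow0}\im\mu(i\eta)$. Then the correlation functions of the eigenvalues of $N\varrho\,(Y+\sqrt t\,G)$ converge vaguely to those of ${\rm Sine}_1$.
\end{enumerate}
Since ${\rm Sine}_1$ is determined by its correlation functions, (b) also gives convergence in law.

\begin{lemma}\label{lem-Gauss}
As $d\to\infty$ through even integers, the eigenvalue process of $\sqrt N\,M/\pi$ converges in law to ${\rm Sine}_1$.
\end{lemma}

\begin{proof}
For large $N$, \eqref{eq-cov} allows us to write $M/\sqrt N=Y+\sqrt t\,G$ in law, with $Y$ centered Gaussian and independent of $G$. By resampling the entries of $Y$ with $i=j$ or $i+j=d+1$, we obtain a matrix $\sqrt{1-t}\,G'$ with $G'$ a GOE matrix. The difference $Y-\sqrt{1-t}\,G'$ has at most two nonzero entries in each row, and they are Gaussian with variance $O(1/N)$. Its operator norm is therefore at most $N^{-1/2}\log N$ with probability tending to one.

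By the resolvent identity, the two Stieltjes transforms then differ by at most $N^{-1/10}\log N$ on $\Omega$. So (a) gives $\sup_\Omega|m_Y-m_{\rm sc}|\to0$ in probability. With probability tending to one we also have $\|Y\|\le N$, and (b) applies conditionally on $Y$.

It remains to find $\varrho$. For $0<\eta\le t$, the map $w\mapsto m_Y(i\eta+tw)$ sends the disc $|w-i|\le\frac12$ into an $o(1)$-neighborhood of $m_{\rm sc}(i0)=i$. By Brouwer's theorem it has a fixed point there, which must be $\mu(i\eta)$. Hence $\varrho\to1/\pi$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-GOE}]
Fix a metric for weak convergence of point processes. For each large even $d$, take $q$, $\sigma$, $\lambda$ as in Proposition~\ref{prop-fixed}, and put
\[
\nu=\frac{\sqrt{N(d+1)}}{\pi}\,\frac q\sigma.
\]
Choose $q$ so large that $n\ge d^2$, that $\sigma\le1/d$, and that the laws of the eigenvalue processes of $\nu(H-E)$ and $\sqrt N\,M/\pi$ are within $1/d$ of each other. Lemma~\ref{lem-Gauss} then gives the convergence to ${\rm Sine}_1$. The statements on the parameters hold because $\lambda\sqrt n/\sigma\to1$ and $N/d$ has a positive limit.
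\end{proof}

\end{document}
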